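\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Continuous transition in the large-$N$ limit of\\
three-dimensional lattice CP$^{N-1}$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine rigorously the large-$N$ behavior of the three-dimensional
lattice CP$^{N-1}$ model with compact U(1) link variables, taking the
infinite-volume limit first. Simulations with $N\le100$ have led to the
conclusion that the transition strengthens with $N$ and is of first order at
$N=\infty$, with gauge fields disordered on the high-temperature side. We
prove that this extrapolation is incorrect. The latent heat is
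$O(N^{-1/2})$. In both phases the plaquette is $1-O(1/N)$ and the monopole
density is exponentially small in $N$. The transition point tends to
$\beta_\infty=0.25273\ldots$, the correlation lengths at the transition grow at
least as a power of $N$, and the order parameter tends to the continuous
function $\max(0,1-\beta_\infty/\beta)$. We also prove an infrared bound for
the gauge-invariant order parameter, which gives long-range order at
$\beta\ge1.11$ for every $N\ge2$. The results extend to the compact abelian
Higgs model, uniformly in the nonnegative plaquette coupling.
\end{abstract}

\section{Introduction}

Multicomponent scalar fields coupled to a U(1) gauge field describe
transitions in superconductors and quantum antiferromagnets, see
\cite{review}. Much of what is known analytically about them comes from the
limit of a large number $N$ of components \cite{DV,MZ}. The CP$^{N-1}$ model,
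in which the gauge field has no action of its own, is the most demanding test
of this approach.

We place unit vectors $z_x\in\mathbb C^N$ on the sites of a periodic cubic
lattice of volume $V=L^3$, and phases $\lambda_{xy}=\bar\lambda_{yx}$ on its
links $\ell=\langle xy\rangle$. With normalized uniform measures, we set
\begin{equation}\label{model}
Z=\int dz\,d\lambda\;e^{-\beta H-\kappa S},\qquad
H=-2N\sum_\ell u_\ell,\qquad S=\sum_P(1-\cos\Theta_P).
\end{equation}
Here $u_\ell=\Re(\lambda_{xy}\bar z_x\cdot z_y)$, and $\Theta_P$ is the flux
through the plaquette $P$. The CP$^{N-1}$ model corresponds to $\kappa=0$,
while $\kappa>0$ gives the compact abelian Higgs model \cite{PVAH}. The
high-temperature (HT) and low-temperature (LT) phases are distinguished by the
condensation of
\begin{equation}
Q_x^{ab}=\bar z_x^az_x^b-\delta^{ab}/N .
\end{equation}

The usual large-$N$ calculation assumes a uniform saddle point with
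$\lambda=1$ and predicts a continuous transition \cite{DV,PV19}. Pelissetto and
Vicari \cite{PV} tested this prediction at $\kappa=0$. They found first-order
transitions, with a latent heat growing from $0.41$ at $N=7$ to $0.58$ at
$N=20$. At the predicted critical point they found correlation lengths below
one lattice spacing for all $N\le100$ considered. They inferred that a
nonuniform saddle point governs the HT phase and that the transition is of
first order also for $N=\infty$. This was attributed to monopoles, since a
monopole-free model shows a continuous transition at $N=25$ \cite{PVMF}. Recent
work continues to describe the transition as of first order for all $N\ge3$
\cite{BV}.

In this paper we settle the behavior for $N\to\infty$ by means of inequalities
that hold at finite $N$ in infinite volume. The uniform saddle point dominates
at all temperatures, the discontinuities of the energy and of the order
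parameter vanish as $N\to\infty$, and the correlation lengths at the
transition diverge. We do not determine the order of the transition at a given
finite $N$.

The closest rigorous results concern models without gauge fields. The free
energy and correlations of the O($n$) model converge to those of the spherical
model \cite{BK,Stanley,KT,Shch}, and Kupiainen \cite{Kup} proved a mass gap for
large $n$ above the spherical critical temperature. Together with the
diamagnetic inequality \cite{BFSe}, the first of these results readily gives
the leading term of our free energy. To control the transition, however, one
needs to bound the gauge fluctuations, and one needs an infrared bound for $Q$
that is uniform in $N$. The bound of \cite{FSS} applies to interactions that
are bilinear in the order parameter, such as $\Tr Q_xQ_y$ \cite{AZ}, and Han
\cite{Han} has extended it to a class of rotation-invariant kernels on spheres.
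Model (\ref{model}) is of neither type, and we are not aware of an earlier
infrared bound for it.

The plan is the following. Sec.~\ref{results} states the results.
Sec.~\ref{saddle} proves that the uniform saddle point dominates.
Sec.~\ref{corr} treats the correlation functions, first at the transition and
then in the two phases. Sec.~\ref{concl} compares the results with the
numerical data.

\section{Exact results}\label{results}

\subsection{Observables and notation}

Throughout, $N\ge2$, $\kappa\ge0$, $J=N\beta$, and $L\ge4$ is even. A
\emph{state at $\beta$} is any limit of the periodic measures along
$L\to\infty$, $\beta_L\to\beta$, at fixed $N$ and $\kappa$. At a first-order
transition this includes the limits taken from the HT and LT sides. We fix an
arbitrary interval $I=[\beta_1,\beta_2]\subset(0,\infty)$. The positive
constants $c,C,N_0$ depend only on $I$ and may change from line to line.

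Let $f_{N,L}=(NV)^{-1}\log Z$ and $f_N=\lim_Lf_{N,L}$. As in \cite{PV}, the
energy density is $E=\av H/(NV)=-6\av{u_\ell}$, and the latent heat
$\Delta_h(\beta)$ is the jump of $\partial_\beta f_N$. We consider
\begin{equation}
G(x)=\av{\Tr Q_0Q_x}=\av{|\bar z_0\cdot z_x|^2}-\frac1N,\qquad
G_V(n)=\Re\Big\langle\bar z_0\cdot z_{ne}\prod_{k=0}^{n-1}
\lambda_{ke,(k+1)e}\Big\rangle ,
\end{equation}
where $e=(1,0,0)$. We write $\widetilde G(p)=\sum_xe^{ipx}G(x)$ and define
$\chi=\sum_xG(x)$ and
\begin{equation}
M^2=\lim_{|x|\to\infty}G(x),\qquad
\frac1\xi=-\lim_{n\to\infty}\frac{\log G(2ne)}{2n},\qquad
\frac1{\xi_z}=-\lim_{n\to\infty}\frac{\log G_V(2n)}{2n}.
\end{equation}
These limits are shown to exist in Sec.~\ref{corr}. A cube contains a monopole
if its six outward fluxes, each reduced to $[-\pi,\pi)$, have a nonzero sum.
The probability of this event is $\rho_{\rm mon}$.

The limits are expressed in terms of the spherical model \cite{BK}. Let
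$\Delta$ be the lattice Laplacian, $\hat p^2=\sum_i4\sin^2(p_i/2)$, and
\begin{equation}
g_\mu(x)=\int\frac{d^3p}{(2\pi)^3}\frac{e^{ipx}}{\mu+\hat p^2},\qquad
\beta_\infty=g_0(0)=0.25273\ldots
\end{equation}
Define $\mu=\mu(\beta)$ by $g_\mu(0)=\beta$ for $\beta<\beta_\infty$, and
$\mu=0$ otherwise. We set
\begin{gather}
f_\infty=\beta(6+\mu)-1-\log\beta-\int\frac{d^3p}{(2\pi)^3}\log(\mu+\hat p^2),
\qquad E_\infty=\frac1\beta-6-\mu,\label{finf}\\
m=\max(0,1-\beta_\infty/\beta),\qquad \Gamma(x)=m+g_\mu(x)/\beta .
\end{gather}
These functions are continuous in $\beta$, and $\Gamma(0)=1$. The value
$\mu(\beta)$ minimizes the expression for $f_\infty$ over $\mu\ge0$.

\subsection{Behavior at the transition}

\begin{theorem}\label{T1}
For $\beta\in I$,
\begin{equation}\label{free}
\Big|f_N-f_\infty+\frac{\log(N+\kappa)}N\Big|\le\frac CN,\qquad
\Delta_h\le\frac C{\sqrt N}.
\end{equation}
Moreover, in every state,
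\begin{equation}\label{order}
|E-E_\infty|\le\frac C{\sqrt N},\qquad
\av{1-\cos\Theta_P}\le\frac CN,\qquad \rho_{\rm mon}\le Ce^{-cN}.
\end{equation}
\end{theorem}

The gauge field therefore orders locally in the HT phase as well. For
$\kappa=0$ we also obtain the explicit bound
\begin{equation}\label{explicit}
\Delta_h\le\frac{3.1}\beta\sqrt{\frac KN}\quad\text{if }N\ge8K,\qquad
K=1+12\beta+\log\Big(\frac4\pi+4\pi N\beta\Big).
\end{equation}
For $N=2\cdot10^4$ and $1/4\le\beta\le1.11$ it gives $\Delta_h<0.35$, which is
below all the values reported in \cite{PV}.

\begin{theorem}\label{T2}
In every state at $\beta\in I$, for all $x$ and $n$,
\begin{equation}\label{local}
\big|\sqrt{G(x)+1/N}-\Gamma(x)\big|\le C|x|N^{-1/6},\qquad
|G_V(n)-\Gamma(ne)|\le CnN^{-1/6}.
\end{equation}
If in addition $\beta\ge\beta_\infty-N^{-1/12}$ and $N\ge N_0$, then
\begin{equation}\label{diverge}
\chi,\ \xi,\ \xi_z\ \ge\ cN^{1/12}.
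\end{equation}
\end{theorem}

In particular, at $\beta=\beta_\infty$ the function $G(x)$ tends to
$[g_0(x)/\beta_\infty]^2$, which decays as $|x|^{-2}$.

\subsection{Behavior in the two phases}

\begin{theorem}\label{T3}
For all $N\ge2$, $\kappa\ge0$, $\beta>0$, and all lattice momenta $p\ne0$,
\begin{equation}\label{IR}
\widetilde G(p)\le\Big(1-\frac1{N^2}\Big)
\frac{1+2\beta\av{u_\ell}}{\beta^2\,\hat p^2}.
\end{equation}
Every state at $\beta\ge1.11$ has $M^2>0$. Every state at $\beta\in I$
satisfies
\begin{equation}\label{magn}
|M^2-m^2|\le CN^{-1/12}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
There is a constant $C$ such that, if $\beta\in I$ and
$\mu_*=\mu(\beta)-CN^{-1/2}>0$, every state satisfies
\begin{equation}\label{gap}
0\le G(x)\le[g_{\mu_*}(x)/\beta]^2,\qquad 0\le G_V(n)\le g_{\mu_*}(ne)/\beta .
\end{equation}
For $\beta<1/12$ the same bounds hold with $\mu_*=1/(2\beta)-6$. At fixed
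$\beta<\beta_\infty$ and $N\to\infty$,
\begin{equation}\label{xilim}
\xi_z\to\xi_0,\qquad \xi\to\xi_0/2,\qquad
\text{where}\quad\cosh(1/\xi_0)=1+\mu/2 .
\end{equation}
\end{theorem}

Near $\beta_\infty$ one has $\xi_0\simeq[4\pi(\beta_\infty-\beta)]^{-1}$ and
$\mu\ge c(\beta_\infty-\beta)^2$. Theorems \ref{T3} and \ref{T4} with
$I=[1/12,1.11]$ thus locate the transition. Correlations decay exponentially
at all $\beta$ to the left of the window
\begin{equation}\label{window}
\beta_\infty-CN^{-1/4}\le\beta\le\beta_\infty+CN^{-1/24},
\end{equation}
and there is long-range order at all $\beta$ to its right. For large $N$,
Eq.~(\ref{diverge}) holds throughout the window. It applies, in particular, on
the HT side of a possible first-order transition. We do not expect the powers
of $N$ in these bounds to be optimal.

\section{The uniform saddle point: proof of its dominance}\label{saddle}

To prove Theorem \ref{T1} we bound $Z$ from both sides up to a factor $C^V$.
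This suffices to control any fluctuation whose cost per site is of order $N$.

Let $\mu_L\in(0,1/\beta]$ solve $V^{-1}\sum_p(\mu_L+\hat p^2)^{-1}=\beta$. The
matrix $\Gamma_L=[\beta(\mu_L-\Delta)]^{-1}$ has unit diagonal. Its
nearest-neighbor element $\bar u_L\in[0,1]$ satisfies
\begin{equation}\label{uL}
6\bar u_L+1/\beta=6+\mu_L .
\end{equation}
Set $f_{\infty,L}=\beta(6+\mu_L)-1+V^{-1}\log\det\Gamma_L$. As usual for the
spherical model, $\mu_L$ decreases with $\beta$, and $\mu_L\to\mu$ and
$f_{\infty,L}\to f_\infty$ uniformly on $I$. We write
$Z(\lambda)=\int dz\,e^{-\beta H}$.

We shall use twice the following fact. If $\phi\in\mathbb C^N$ is an isotropic
Gaussian vector with $\mathbb E|\phi|^2=1$, then $\mathbb E|\phi|^4=1+1/N$, and
H\"older's inequality gives
\begin{equation}\label{radius}
(1+1/N)^{-1}\le(\mathbb E|\phi|)^2\le1 .
\end{equation}

\subsection{Lower bound}

Let $\phi_x$ have $N$ independent complex Gaussian components, each with
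covariance $\Gamma_L/N$. We use the law of $z_x=\phi_x/|\phi_x|$ in the Gibbs
variational principle for $Z(1)$. The same map sends the Gaussian field with
$\Gamma_L$ replaced by the identity to the uniform measure. Relative entropy
does not increase under a map, so that of our trial law is at most
$-N\log\det\Gamma_L$.

By the Hermite expansion, $\mathbb E\,\Re\bar z_x\cdot z_y$ on a link is a power
series in $\bar u_L$ with nonnegative coefficients. The linear coefficient is
$(\mathbb E|\phi_x|)^2\ge1-1/N$. Using (\ref{uL}), we obtain
\begin{equation}
\log Z(1)\ge6JV\bar u_L(1-1/N)+N\log\det\Gamma_L\ge V(Nf_{\infty,L}-6\beta).
\end{equation}

Now write $\lambda_\ell=e^{i\theta_\ell}$ and fix $\theta_\ell=0$ on a spanning
tree, which leaves $2V+1$ angles. At $\lambda=1$ the average of
$\bar z_x\cdot z_y$ is real and at most 1. Jensen's inequality therefore gives
$Z(\lambda)\ge Z(1)\exp(-J\sum\theta_\ell^2)$. Moreover
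$S\le8\sum\theta_\ell^2$. Restricting a double integral to the disk of radius
$\pi$, we have
\[
\Big(\int_{-\pi}^\pi\frac{d\theta}{2\pi}e^{-a\theta^2}\Big)^2
\ge\frac{1-e^{-\pi^2a}}{4\pi a}\ge\frac1{4/\pi+4\pi a}.
\]
It follows that
\begin{equation}\label{lower}
Z\ge e^{V(Nf_{\infty,L}-6\beta)}\,\big[4/\pi+4\pi(J+8\kappa)\big]^{-V-1/2}.
\end{equation}

\subsection{Upper bound}

We first remove the unit-length constraint. For any positive definite
$V\times V$ matrix $B$,
\begin{equation}\label{gauss}
\int dz\,e^{-N\bar zBz}\le e^{\Tr B-NV}(\det B)^{-N},\qquad
\bar zBz=\sum_{x,y}B_{xy}\,\bar z_x\cdot z_y .
\end{equation}
To see this, take independent Gaussian vectors $\phi_x=r_xz_x$ with density
proportional to $e^{-N|\phi|^2/\sigma^2}$. Choose $\sigma$ so that
$\mathbb Er_x=1$. By (\ref{radius}), $1\le\sigma^2\le1+1/N$. Gaussian
integration gives
\[
\mathbb E\,e^{-N\bar\phi(B-\sigma^{-2})\phi}=\det(\sigma^2B)^{-N}\le(\det B)^{-N}.
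\]
The mean of $\bar\phi(B-\sigma^{-2})\phi$ over the radii is
$\bar zBz+(\sigma^2-1)\Tr B-V$. Jensen's inequality in the radii then yields
(\ref{gauss}).

Next we introduce sources $t_\ell\in[-\frac12,\frac12]$ and define
\begin{gather}
Z(\lambda,t)=\int dz\,\exp\Big[-\beta H+2J\sum_\ell t_\ell(u_\ell-\bar u_L)\Big],\\
\bar\phi B_{\lambda,t}\phi=\beta\mu_L\sum_x|\phi_x|^2
+\beta\sum_\ell(1+t_\ell)|\phi_x-\lambda_{xy}\phi_y|^2 .
\end{gather}
Since $|z_x-\lambda_{xy}z_y|^2=2-2u_\ell$, we have
\begin{equation}\label{Zt}
Z(\lambda,t)=e^{JV(6+\mu_L)+2J(1-\bar u_L)\sum t_\ell}
\int dz\,e^{-N\bar zB_{\lambda,t}z}.
\end{equation}

The dependence on $\lambda$ is controlled by a quantitative form of the
diamagnetic inequality \cite{BFSe}. The diagonal elements of
$B_{\lambda,t}/\beta$ are $D_x=\mu_L+\sum_{\ell\ni x}(1+t_\ell)\le\mu_L+9$.
Because $\mu_L>0$, the hopping expansion converges and gives
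\begin{equation}\label{dia}
\log\frac{\det B_{\lambda,t}}{\det B_{1,t}}
=\sum_{\omega}\frac{1-\Re\lambda(\omega)}{|\omega|}
\prod_{(x\to y)\in\omega}\frac{1+t_{xy}}{D_x}\ \ge\ 2c_0S .
\end{equation}
The sum runs over rooted closed walks of length $|\omega|$, and
$\lambda(\omega)$ is the product of the link variables along $\omega$. Every
term is nonnegative. Keeping the eight walks around each plaquette gives the
inequality, with $c_0=(2/\beta_1+18)^{-4}$.

For the dependence on $t$, write $B_{1,t}=B_{1,0}^{1/2}(1+X)B_{1,0}^{1/2}$.
Here $X=Y^\dagger tY$, where $t$ is diagonal on links and
$Y=\sqrt\beta\,\nabla B_{1,0}^{-1/2}$ has norm at most 1. Thus
$\|X\|\le\frac12$ and $\Tr X^2\le\sum t_\ell^2$. Since
$B_{1,0}^{-1}=\Gamma_L$, we also have $\Tr X=2\beta(1-\bar u_L)\sum t_\ell$. We
now use $\log\det(1+X)\ge\Tr X-\Tr X^2$ together with (\ref{gauss}),
(\ref{Zt}) and (\ref{dia}). The terms of order $N$ linear in $t$ cancel, and
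\begin{equation}\label{upper}
Z(\lambda,t)\le\exp\Big[NVf_{\infty,L}+\Tr B_{\lambda,t}
+N\sum_\ell t_\ell^2-2c_0NS\Big].
\end{equation}
The trace is at most $(1+9\beta)V$, and at most $(1+6\beta)V$ for $t=0$. This
bound holds for \emph{every} gauge configuration, so no nonuniform
configuration can dominate.

\subsection{Energy, plaquettes, and monopoles}\label{fluct}

Consider the plaquettes parallel to the third axis, with one layer omitted.
Under $d\lambda$ their $2(V-L^2)$ fluxes are independent and uniform, as one
sees by integrating layer by layer. Since $1-\cos\theta\ge2\theta^2/\pi^2$ on
$[-\pi,\pi]$,
\begin{equation}\label{pure}
\int d\lambda\,e^{-aS}\le a^{-(V-L^2)}\qquad(a>0).
\end{equation}
Equations (\ref{lower}), (\ref{upper}) at $t=0$, and (\ref{pure}) prove the
first inequality in (\ref{free}).

Let $A=2+8\beta_2$. For $|v|\le2$,
\[
\sqrt N\int_{-1/2}^{1/2}dt\,e^{N(2\beta vt-At^2)}
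\ge\tfrac12e^{-A/16}\,e^{N\beta^2v^2/A},
\]
as follows by restricting to $|t-\beta v/A|\le1/(4\sqrt N)$. Multiply
(\ref{upper}) by $e^{(c_0N-\kappa)S}\prod_\ell\sqrt Ne^{-ANt_\ell^2}$ and
integrate over $t$ and $\lambda$. On the right, each $t_\ell$ contributes at
most $\sqrt\pi$, and (\ref{pure}) applies with $a=c_0N+\kappa$. Dividing by
(\ref{lower}), we find for $L\ge\log(N+\kappa)$
\begin{equation}\label{moment}
\Big\langle\exp\Big\{cN\Big[S+\sum_\ell(u_\ell-\bar u_L)^2\Big]\Big\}
\Big\rangle\le C^V .
\end{equation}
Jensen's inequality and the lattice symmetries give
\begin{equation}\label{var}
\av{1-\cos\Theta_P}+\av{(u_\ell-\bar u_L)^2}\le C/N .
\end{equation}
This proves the first two bounds in (\ref{order}). By convexity, both one-sided
derivatives of $f_N$ lie within $CN^{-1/2}$ of the continuous function
$-E_\infty$, which proves the bound on $\Delta_h$.

The measure is reflection positive with respect to planes of sites. Indeed,
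given the variables in two opposite planes, the two halves of the lattice are
independent and have mirror-image laws. The chessboard estimate
\cite{FILS,Biskup} then bounds the probability of a reflection-symmetric event
in one cube by the $V$th root of the probability that it occurs in all cubes. A
cube containing a monopole has a face with $\cos\Theta_P\le\frac12$. If all
cubes have such a face, then $S\ge V/4$. By (\ref{moment}) this has probability
at most $(Ce^{-cN/4})^V$. This completes the proof of Theorem \ref{T1}.

Finally, for $\kappa=0$, Eqs.~(\ref{lower}) and (\ref{upper}) give
\[
-6\beta-\log(4/\pi+4\pi N\beta)\le N(f_N-f_\infty)\le1+6\beta .
\]
The function $f_N$ is convex, while $f_\infty+\log\beta$ is a minimum of affine
functions and hence concave. Therefore, for $0<s<1$,
\[
s\beta\Delta_h\le f_N(\beta+s\beta)+f_N(\beta-s\beta)-2f_N(\beta)
\le-\log(1-s^2)+2K/N .
\]
The choice $s^2=2K/N\le\frac14$ gives (\ref{explicit}).

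\section{Correlation functions}\label{corr}

By U($N$) invariance,
\begin{equation}\label{schur}
\av{Q_0^{ab}Q_x^{cd}}=\frac{G(x)}{N^2-1}
\Big(\delta^{ad}\delta^{bc}-\frac1N\delta^{ab}\delta^{cd}\Big).
\end{equation}
The Boltzmann weight has an expansion in monomials of
$z,\bar z,\lambda,\bar\lambda$ with nonnegative coefficients, and each monomial
has a nonnegative integral. Hence $G$, $G_V$ and $\av{u_\ell}$ are nonnegative.

We need some standard properties of the free propagator. It decays along an
axis at the rate $\operatorname{arccosh}(1+\mu/2)$, and
\begin{gather}
\frac c{1+|x|}\le g_0(x)\le\frac C{1+|x|},\qquad
0\le g_\mu(x)-g_{\mu+\epsilon^2}(x)\le g_\mu(0)-g_{\mu+\epsilon^2}(0)
\le C\epsilon,\label{green1}\\
\sum_y|\nabla g_\nu(y)|\le C\nu^{-1/2},\qquad
\sum_y|y|\,|\nabla g_\nu(y)|\le C\nu^{-1}.\label{green2}
\end{gather}
The last line follows from $g_\nu=\int_0^\infty dt\,e^{-\nu t}p_t$, since the
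heat kernel obeys $\sum_y|\nabla p_t|\le Ct^{-1/2}$ and
$\sum_y|y||\nabla p_t|\le C$.

\subsection{The transition region}\label{crit}

We prove Theorem \ref{T2} by showing that the Schwinger--Dyson equation of the
spherical model holds in mean square. Fix a state and write
$\|O\|=\av{|O|^2}^{1/2}$. Define
\[
b_x=\sum_{y\sim x}\lambda_{xy}z_y,\qquad
\gamma_x=\Re\bar z_x\cdot b_x+\frac{2N-1}{2J},\qquad
\eta_x=\bar z_0\cdot(\gamma_xz_x-b_x).
\]
Equations (\ref{uL}) and (\ref{var}) give $\|\gamma_x-6-\mu\|\le CN^{-1/2}$. We
claim that also
\begin{equation}\label{SD}
\|\eta_x-\delta_{x0}/\beta\|\le CN^{-1/2}.
\end{equation}

Let $(a,s)=\Re\bar a\cdot s$. Given all other variables, $s=z_x$ has density
proportional to $e^{2J(s,b_x)}$ on the sphere. For a fixed unit vector $a$, the
tangent field $a_\perp=a-(a,s)s$ has divergence $-(2N-1)(a,s)$. Integration by
parts gives, for any smooth $w(s)$,
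\[
2J\,\mathbb E\big[w\,(a,\gamma_xs-b_x)\big]=\mathbb E\,(a_\perp,\nabla w).
\]
Take $w=(a,\gamma_xs-b_x)$, for which
$|\nabla w|\le|b_x|+|\gamma_x|\le12+1/\beta$. For $x\ne0$, the choices $a=z_0$
and $a=iz_0$ prove (\ref{SD}). For $x=0$ we have
$\eta_0=(2N-1)/(2J)-i\Im\bar z_0\cdot b_0$. Integration by parts in the phase
of $z_0$ gives
$2J\av{(\Im\bar z_0\cdot b_0)^2}=\av{\Re\bar z_0\cdot b_0}\le6$, so (\ref{SD})
holds in this case too.

Join the origin to each site by moving along the first, second and third axes
in turn, and choose the gauge in which $\lambda=1$ on these paths. Each
$\lambda_{xy}$ is then a product of at most $C(1+|x|)$ plaquette variables. By
(\ref{var}), $\|\lambda_{xy}-1\|\le C(1+|x|)N^{-1/2}$. In this gauge
$F(x)=\bar z_0\cdot z_x$ satisfies the identity
\[
(\mu-\Delta)F(x)=\eta_x+(6+\mu-\gamma_x)F(x)+\sum_{y\sim x}(\lambda_{xy}-1)F(y).
\]
Since $|F|\le1$, it follows that
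\begin{equation}
(\mu-\Delta)F=\delta_0/\beta+\rho,\qquad \|\rho(x)\|\le C(1+|x|)N^{-1/2}.
\end{equation}

Set $\epsilon=N^{-1/6}$ and $\nu=\mu+\epsilon^2$. As $F$ is bounded,
$F=g_\nu/\beta+g_\nu*(\rho+\epsilon^2F)$. By (\ref{green2}), for
$|x|\le1/\epsilon$ the gradient of the convolution has norm at most
\[
C\Big[\Big(\frac{1+|x|}\epsilon+\frac1{\epsilon^2}\Big)N^{-1/2}+\epsilon\Big]
\le C\epsilon .
\]
We sum along a shortest path from the origin, use $F(0)=\Gamma(0)=1$, and
replace $g_\nu$ by $g_\mu$ with the help of (\ref{green1}). The result is
\begin{equation}
\|F(x)-\Gamma(x)\|\le C|x|N^{-1/6}.
\end{equation}
For $|x|>1/\epsilon$ this bound is trivial. Since $\|F(x)\|^2=G(x)+1/N$ and
$\Re\av{F(ne)}=G_V(n)$, we obtain (\ref{local}).

Now let $W(n)$ denote $G(ne)$ or $G_V(n)$. Apply reflection positivity in the
plane $x_1=0$ to $Q_{ne}$, or to $z_{ne}$ transported along the axis to the
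origin. It shows that the matrix $W(j+k)$, $j,k\ge0$, is positive semidefinite.
Thus $W(2n)$ is log-convex in $n$, its decay rate $1/\xi_W$ exists, and for
even $n>0$ with $W(n)>0$,
\begin{equation}\label{convex}
\frac1{\xi_W}\le\frac1n\log\frac{W(n)}{W(2n)}\le\frac1n\log\frac{W(0)}{W(n)} .
\end{equation}

If $\beta\ge\beta_\infty-N^{-1/12}$, then $0\le g_0(x)-g_\mu(x)\le N^{-1/12}$ by
(\ref{green1}). For a small fixed $\delta$ and $1\le|x|\le\delta N^{1/12}$, we
therefore have
\[
m+c/|x|\le\Gamma(x)\le m+C/|x| .
\]
The error in (\ref{local}) is at most $C\delta^2/|x|\le\Gamma(x)/2$ in this
range. For $N\ge N_0$, the functions $G$ and $G_V$ are thus within constant
factors of $(m+1/|x|)^2$ and $m+1/n$, respectively. Summing over $x$ gives the
bound on $\chi$. Taking an even $n$ close to $\delta N^{1/12}/3$ in
(\ref{convex}) gives the bounds on $\xi$ and $\xi_z$. This proves Theorem
\ref{T2}.

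\subsection{A chessboard inequality}

Both phases are treated with one inequality. Attach a real label $a_x$ to each
site. Let $k(a,z;a',z')>0$ be a continuous, symmetric, positive semidefinite
kernel, unchanged when $z$ and $z'$ are multiplied by the same phase. Define
\[
Z[a]=\int dz\,d\lambda\,e^{-\kappa S}\prod_{\langle xy\rangle}
k(a_x,z_x;a_y,\lambda_{xy}z_y).
\]
Then
\begin{equation}\label{chess}
Z[a]\le\prod_xZ[\text{all labels equal to }a_x]^{1/V}.
\end{equation}

To prove it, cut the lattice into halves by two planes that bisect links. The
cut links share no sites, so we may gauge them to 1, as in \cite{OS}. The
halves are then coupled by the kernels $k$ and by the factors
$\exp(\kappa\Re\lambda_\ell\bar\lambda_{\ell'})$, where $\ell'$ is the mirror
image of $\ell$. All of these are positive semidefinite. The Schwarz inequality
gives $Z[a]^2\le Z[a^+]Z[a^-]$, where $a^\pm$ is the labeling of one half
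extended by reflection. The abstract chessboard lemma \cite{FILS,Biskup} states
that this inequality for all cuts, together with translation invariance,
implies (\ref{chess}).

\subsection{The low-temperature phase}

The usual proof of an infrared bound shifts the field \cite{FSS}, which here
would violate gauge invariance. We instead place a Gaussian variable at the
middle of each link and act on it with SL($N,\mathbb C$), which commutes with
the gauge group. (A rotation of auxiliary planar vectors plays a similar role
for the Ising model in \cite{Qiu}.) Let $T=\operatorname{diag}(1,-1,0,\dots,0)$
and, for real $h,h'$,
\begin{equation}
k(h,z;h',z')=\Big(\frac{4J}\pi\Big)^N\int_{\mathbb C^N}d^{2N}w\;
e^{-2J|e^{hT}w-z|^2}\,e^{-2J|e^{h'T}w-z'|^2}.
\end{equation}
This kernel manifestly satisfies the hypotheses of (\ref{chess}). For a single
component and real $\alpha,\alpha'>0$,
\[
\frac{4J}\pi\int d^2w\,e^{-2J|\alpha w-z|^2-2J|\alpha'w-z'|^2}
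=\frac2{\alpha^2+\alpha'^2}
\exp\Big[-\frac{2J|\alpha'z-\alpha z'|^2}{\alpha^2+\alpha'^2}\Big].
\]
We set
\[
d_\ell=h_x-h_y,\qquad q_x=|z_x^1|^2-|z_x^2|^2,\qquad
v_\ell=\Re\lambda_{xy}(\bar z_x^1z_y^1+\bar z_x^2z_y^2).
\]
Multiplying over the components, we find that the link factor is
\begin{equation}
\frac{e^{2J(u_\ell-1)}}{\cosh^2d_\ell}\,
\exp\Big[J(q_x-q_y)\tanh d_\ell-2Jv_\ell\Big(1-\frac1{\cosh d_\ell}\Big)\Big].
\end{equation}
For constant $h$ this is the original weight, up to the factor $e^{-2J}$. Hence
(\ref{chess}) gives $Z[h]\le Z[0]$.

We expand this inequality in $h$. The first order vanishes. At second order,
using $\av{v_\ell}=2\av{u_\ell}/N$, we obtain
\begin{equation}
\frac{J^2}2\Big\langle\Big(\sum_xq_x\,\Delta h_x\Big)^2\Big\rangle
\le\big(1+2\beta\av{u_\ell}\big)\sum_\ell d_\ell^2 .
\end{equation}
By (\ref{schur}), $\av{q_0q_x}=2G(x)/(N^2-1)$. The choice $h_x=\cos px$ gives
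(\ref{IR}).

In infinite volume, the spectral measure of $G$ therefore consists of an atom
at $p=0$ and an integrable density bounded as in (\ref{IR}). By the
Riemann--Lebesgue lemma, the limit $M^2$ exists and equals the weight of the
atom. The sum rule $G(0)=1-1/N$ gives
\begin{equation}
M^2\ge\Big(1-\frac1N\Big)\Big[1-\Big(1+\frac1N\Big)
\frac{(1+2\beta)\beta_\infty}{\beta^2}\Big],
\end{equation}
which is positive for all $N\ge2$ when $\beta\ge1.11$.

To reach $\beta_\infty$, we use the infrared bound only at long distances and
Theorem \ref{T2} at short ones. Let $[\,\cdot\,]_R$ be the average of a
function of $x-y$ over $x,y$ in a cube of side $R$. In momentum space this
average is a nonnegative weight, equal to 1 at $p=0$. Hence (\ref{IR}) and
(\ref{green1}) give
\[
0\le[G]_R-M^2\le C[g_0]_R\le C/R .
\]
Likewise $0\le[\Gamma^2]_R-m^2\le C/R$, while (\ref{local}) gives
$|[G]_R-[\Gamma^2]_R|\le CRN^{-1/6}$. Taking $R=\lceil N^{1/12}\rceil$ proves
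(\ref{magn}) and completes the proof of Theorem \ref{T3}.

\subsection{The high-temperature phase}

Here we adapt to the gauge model the combination of random walks and chessboard
estimates used for O($n$) models in \cite{Kup,BFSp}. We work in finite volume.
Let $\nu_0$ be the uniform measure on the unit sphere. For $n\ge1$, write
$z=\sqrt s\,\hat z$ with $|\hat z|=1$ and $0\le s\le1$, and set
\[
d\nu_n(z)=\frac{(N-1)!}{\pi^N}\frac{(1-|z|^2)^{n-1}}{(n-1)!}\,d^{2N}z
=\frac{s^{N-1}(1-s)^{n-1}}{(n-1)!}\,ds\,d\nu_0(\hat z).
\]
Integration by parts gives
$\int z^a\Phi\,d\nu_n=\int(\partial\Phi/\partial\bar z^a)\,d\nu_{n+1}$ for
$n\ge0$. By (\ref{schur}), $G(x)=(N^2-1)\av{z_x^1\bar z_0^1\,z_0^2\bar z_x^2}$.
We apply the identity repeatedly, first to component 1 and then to component 2,
and obtain
\begin{equation}\label{walk}
G(x)=\frac{N^2-1}Z\sum_{\substack{\omega:x\to0\\ \omega':0\to x}}
J^{|\omega|+|\omega'|}\int d\lambda\prod_yd\nu_{n_y}(z_y)\;
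\lambda(\omega)\lambda(\omega')\,e^{-\beta H-\kappa S}.
\end{equation}
Here $n_y$ counts the visits of both walks to $y$, so that
$\sum_yn_y=|\omega|+|\omega'|+2$. The mass of $\nu_n$ is at most $1/n!$. The
remainder after $j$ steps is therefore $O((6JV)^j/j!)$, and the expansion
converges.

We bound the phases $\lambda(\omega)\lambda(\omega')$ by 1. At fixed radii we
apply (\ref{chess}), with labels $s_y$ and kernel
$\exp[2J\sqrt{ss'}\,(\hat z,\hat z')]$. After division by $Z$, an unvisited
site contributes 1, and a site visited $n\ge1$ times contributes
\begin{equation}\label{site}
\int_0^1ds\,\frac{(1-s)^{n-1}}{(n-1)!}\;
s^{N-1}e^{N[f_{N,L}(\beta s)-f_{N,L}(\beta)]}.
\end{equation}
Suppose that, for some $\mu_*>0$,
\begin{equation}\label{cond}
\frac{1-1/N}b+f_{N,L}'(b)\ge6+\mu_*\qquad\text{for all }0<b\le\beta .
\end{equation}
Integrating from $\beta s$ to $\beta$ shows that the product of the last two
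factors in (\ref{site}) is at most $e^{-J(6+\mu_*)(1-s)}$. Thus (\ref{site}) is
at most $[J(6+\mu_*)]^{-n}$, and
\begin{equation}
G(x)\le\frac{N^2}{J^2}\Big[\sum_{\omega:0\to x}(6+\mu_*)^{-|\omega|-1}\Big]^2
=\frac1{\beta^2}\big[(\mu_*-\Delta)^{-1}_{0x}\big]^2 .
\end{equation}
The same argument with one walk gives
$G_V(n)\le\beta^{-1}(\mu_*-\Delta)^{-1}_{0,ne}$.

It remains to verify (\ref{cond}). Since $f'_{N,L}=6\av{u_\ell}\ge0$, its left
side is at least $1/(2b)$. This settles the case $\beta<1/12$. For $\beta\in I$
it also gives the lower bound $6+\mu_L(\beta)$ whenever
$b\le b_0=(12+2/\beta_1)^{-1}$. For $b_0\le b\le\beta$ we use (\ref{uL}) and
(\ref{var}) on the interval $[b_0,\beta_2]$. The left side is then at least
\[
6+\mu_L(b)-CN^{-1/2}\ge6+\mu_L(\beta)-CN^{-1/2}.
\]
Letting $L\to\infty$ proves (\ref{gap}).

At fixed $\beta<\beta_\infty$, Eq.~(\ref{gap}) gives
$\liminf_N1/\xi\ge2/\xi_0$. Conversely, (\ref{convex}) and (\ref{local}) give
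$\limsup_N1/\xi\le-(2/n)\log\Gamma(ne)$ for every even $n$. The right side
tends to $2/\xi_0$ as $n\to\infty$. The argument for $\xi_z$ is identical, and
Theorem \ref{T4} follows.

\section{Conclusions}\label{concl}

We have determined the large-$N$ limit of the three-dimensional lattice
CP$^{N-1}$ and compact abelian Higgs models, with no assumption on the saddle
point and with the infinite-volume limit taken first. The limiting transition
occurs at $\beta_\infty$ and is continuous. The order parameter $M$ vanishes
linearly, the correlation length diverges with exponent $\nu=1$, and the
critical $Q$ correlations decay with $\eta=1$. These are the values given by
the formal calculation \cite{MZ,PV19}. The first-order scenario for $N=\infty$
of \cite{PV,PVMF} is ruled out, as is the existence of a dominant nonuniform
saddle point.

Our results do not conflict with the data of \cite{PV}, only with their
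extrapolation. Equation (\ref{dia}) suggests a heuristic reason why the
asymptotic regime was not reached. At $\mu=0$ and $t=0$, the shortest loops
induce a plaquette coupling $2N/6^4=N/648$, which is still weak for $N=100$.
One should then expect the gauge field to order only when $N$ is several
hundred. The second-moment lengths measured in \cite{PV} at $\beta_\infty$ are
$0.275$, $0.285$, $0.316$ and $0.437$ for $N=10$, 20, 50 and 100. They may show
the beginning of this crossover.

Monopoles need not be removed by hand to obtain a continuous transition at
$N=\infty$. Their density is exponentially small in both phases, in accord with
the monopole action proportional to $N$ found by Murthy and Sachdev \cite{MS}.
This is compatible with confinement at very large distances for finite $N$. The
form of the action does matter: the formulation with the quartic interaction
$|\bar z_x\cdot z_y|^2$ has a first-order transition at $N=\infty$
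\cite{TS,PV19}.

It remains open whether the transition of model (\ref{model}) is strictly
continuous above some finite $N$. If it is not, it must become arbitrarily
weak, with a latent heat at most $CN^{-1/2}$, a jump of $M^2$ at most
$CN^{-1/12}$, and correlation lengths at least $cN^{1/12}$ on both sides.

\end{document}
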